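\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\inter}{int}

\begin{document}

\title{A short construction of isolating blocks for multivalued semiflows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the theorem of Moreira and Valero
on the existence of isolating blocks for multivalued semiflows on metric spaces
that need not be locally compact. The hypotheses are the same as theirs.

The block is a common sublevel set of two explicit functions. Both are
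continuous on the whole phase space and, near the invariant set, one grows and
the other decays at an exponential rate along every solution. Their definition
involves no exit times, which removes the longest part of the earlier argument.
\end{abstract}

\maketitle

\section{Introduction}

An isolated invariant set of a dynamical system may be very complicated, and
yet much can be learned about it by watching how trajectories enter and leave
one of its neighborhoods. This is the starting point of Conley's index theory
\cite{Conley}. The most convenient neighborhoods are the isolating blocks, whose
boundary cannot be touched from the inside by a trajectory that then remains in
the block.

Blocks were constructed for smooth flows by Conley and Easton
\cite{ConleyEaston} and, by means of Lyapunov functions, by Wilson and Yorke
\cite{WilsonYorke}. Churchill \cite{Churchill} treated flows on compact metric
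spaces. Rybakowski \cite{Rybakowski} proved their existence for semiflows on
general metric spaces, with an admissibility condition in place of local
compactness.

Equations without uniqueness lead to multivalued semiflows (see
\cite{Ball,MelnikValero}), and indices of Conley type for multivalued systems
were defined in \cite{DzedzejGabor,Mrozek}. The existence of isolating blocks in
this setting is due to Moreira and Valero \cite[Theorem 3.9]{MV}, and we know of
no other proof in that generality. They adapt Rybakowski's method, in which two
monotone functions are defined by optimizing along a solution up to its exit
time from a neighborhood. Exit times are only semicontinuous. As a result, the
first function is shown to be continuous only near the invariant set, by a long
analysis of cases. To obtain the continuity of the second, the whole
construction is then repeated in a smaller neighborhood. Strict monotonicity
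needs a further limiting argument for each function.

In this paper we prove the same theorem with a different pair of functions. The
first measures, with an exponential discount, how soon a solution moves away
from the invariant set. The main point is to use this quantity as a
\emph{penalty} in the definition of the second. The penalty does the work of the
exit time, but it depends continuously on the solution. It also confines the
optimization to a fixed bounded time interval, and it yields an inequality that
places the block in the region where both functions are monotone. The
construction is carried out once, and monotonicity is a direct computation. We
need neither the stable and unstable sets of the neighborhood nor a proof that
the invariant set is compact.

Several ingredients are classical. The description of a block by two monotone
functions, and the resulting classification of its boundary points, are as in
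\cite{Rybakowski,MV} (see also \cite{WilsonYorke}). Proposition
\ref{prop:middle} is a standard compactness argument, close to
\cite[Proposition 3.1]{MV}, and long orbit segments in an isolating neighborhood
are the basis of Benci's approach to the index \cite{Benci}. Exponentially
weighted suprema come from converse Lyapunov theory \cite{Yoshizawa}. For
single-valued flows and compact isolating neighborhoods, Artigue \cite{Artigue}
obtained by another method Lyapunov functions of the form $ae^{t}+be^{-t}$ along
orbits. Finally, Proposition \ref{prop:cont} follows the argument of Berge's
maximum theorem \cite{Berge}. None of these results is assumed below. The only
theorem we quote in the proof is Urysohn's lemma.

\section{Basic definitions}

We work in the setting of \cite{MV}. Let $X$ be a metric space, let
$\R^{+}=[0,+\infty)$, and let $\cR\subset C(\R^{+},X)$ be a family of functions,
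called \emph{solutions}. Put $\cR_{x}=\{\phi\in\cR:\phi(0)=x\}$. We write
$\phi_{n}\to\phi$ for uniform convergence on compact subsets of $\R^{+}$. The
basic hypotheses are the following.

\begin{itemize}
\item[(K1)] $\cR_{x}\neq\emptyset$ for every $x\in X$.

\item[(K2)] If $\phi\in\cR$ and $s\geq0$, then $\phi(s+\cdot)\in\cR$.

\item[(K3)] If $\varphi\in\cR$, $s\geq0$ and $\phi\in\cR_{\varphi(s)}$, then the
function equal to $\varphi(t)$ for $t\leq s$ and to $\phi(t-s)$ for $t\geq s$
belongs to $\cR$.

\item[(K4)] If $\phi_{n}\in\cR$ and $\phi_{n}(0)\to x$, then a subsequence of
$\{\phi_{n}\}$ converges to some $\phi\in\cR_{x}$.
\end{itemize}

In \cite{MV} the passage to a subsequence in (K4) is left implicit. The
multivalued semiflow generated by $\cR$ is $G(t,x)=\{\phi(t):\phi\in\cR_{x}\}$.

\begin{definition}
A map $\gamma:\R\to X$ is a \emph{complete trajectory} if
$\gamma(s+\cdot)|_{\R^{+}}\in\cR$ for all $s\in\R$. A set is \emph{weakly
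invariant} if each of its points lies on a complete trajectory contained in the
set.

A closed set $N$ is an \emph{isolating neighborhood} of a closed weakly
invariant set $K$ if $K\subset\inter N$ and $K$ contains every weakly invariant
subset of $N$. In this case $K$ is called \emph{isolated}.
\end{definition}

\begin{definition}
A closed set $N$ is \emph{$G$-admissible} if $\{\phi_{n}(t_{n})\}$ has a
convergent subsequence whenever $\phi_{n}\in\cR$, $t_{n}\to+\infty$ and
$\phi_{n}([0,t_{n}])\subset N$.
\end{definition}

The last hypothesis refers to a given isolated weakly invariant set $K$.

\begin{itemize}
\item[(K5)] There is an open set $\cO\supset K$ with the following property. If
$x\in\cO$, $\phi\in\cR_{x}$ and $x_{n}\to x$, then there are a subsequence
$\{x_{n_{k}}\}$ and solutions $\psi_{k}\in\cR_{x_{n_{k}}}$ that converge to
$\phi$ uniformly on compact subsets of $[0,t_{\phi})$, where
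$t_{\phi}=\sup\{t:\phi([0,t])\subset\cO\}$.
\end{itemize}

By a \emph{solution through $x$} we mean a map $\sigma:[-a,+\infty)\to X$, with
$a\geq0$, such that $\sigma(-a+\cdot)\in\cR$ and $\sigma(0)=x$.

\begin{definition}\label{def:points}
Let $B$ be closed. A point $x\in\partial B$ is called
\begin{enumerate}
\item an \emph{egress point} if $\sigma(t)\notin B$ and $\sigma(-t)\in\inter B$,
\item an \emph{ingress point} if $\sigma(t)\in\inter B$ and $\sigma(-t)\notin B$,
\item a \emph{bounce-off point} if $\sigma(t)\notin B$ and $\sigma(-t)\notin B$,
\end{enumerate}
for every solution $\sigma$ through $x$ and all sufficiently small $t>0$
(depending on $\sigma$). The conditions on $\sigma(-t)$ are omitted when $a=0$.
The sets of these points are $B^{e}$, $B^{i}$ and $B^{b}$, and
$B^{-}=B^{e}\cup B^{b}$ is the \emph{exit set}.
\end{definition}

For egress points, \cite{MV} asks only that $\sigma(-t)\in B$, so our
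requirement is slightly stronger. With either convention, (K1) implies that
$B^{-}\cap B^{i}=\emptyset$.

\begin{definition}
An \emph{isolating block} of $K$ is an isolating neighborhood $B$ of $K$ such
that $\partial B=B^{-}\cup B^{i}$ and $B^{-}$ is closed.
\end{definition}

\section{Existence of the isolating block}

Throughout this section $\cR$ satisfies (K1)--(K5), $K$ is a closed isolated
weakly invariant set, and $N$ is a $G$-admissible isolating neighborhood of $K$.
We start with the only consequence of admissibility that we need.

\begin{proposition}\label{prop:middle}
For every open set $V\supset K$ there is $T>0$ such that, for all $\phi\in\cR$,
\[
\phi([0,2T])\subset N\quad\Longrightarrow\quad\phi(T)\in V.
\]
\end{proposition}

\begin{proof}
Otherwise there are $\phi_{n}\in\cR$ with $\phi_{n}([0,2n])\subset N$ and
$\phi_{n}(n)\notin V$. Fix $k\in\mathbb{N}$. By admissibility, every subsequence
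of $\{\phi_{n}(n-k)\}_{n\geq k}$ has a convergent subsequence. By (K2) and (K4),
the solutions $\phi_{n}(n-k+\cdot)$ converge to an element of $\cR$ along a
further subsequence. A diagonal subsequence of the maps $\phi_{n}(n+\cdot)$
therefore converges, uniformly on compact subsets of $\R$, to a map $\gamma$ with
$\gamma(-k+\cdot)|_{\R^{+}}\in\cR$ for all $k$. By (K2), $\gamma$ is a complete
trajectory. Since $N$ and $X\setminus V$ are closed, $\gamma(\R)\subset N$ and
$\gamma(0)\notin V$. But $\gamma(\R)$ is weakly invariant, so
$\gamma(\R)\subset K\subset V$, a contradiction.
\end{proof}

We now define the auxiliary functions. Let $U=\cO\cap\inter N$. By Urysohn's
lemma there is a continuous function $h:X\to[-1,2]$ with $h=-1$ on $K$ and $h=2$
on $X\setminus U$. The open sets $V=\{h<0\}$ and $W=\{h<1\}$ satisfy
\[
K\subset V\subset W\subset U.
\]
Fix the number $T$ given by Proposition \ref{prop:middle} for this $V$, and write
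$[r]_{+}=\max\{r,0\}$. For $\phi\in\cR$ put
\begin{align}
f^{+}(\phi)&=\sup_{t\geq0}\ 2e^{T-t}\,\big[h(\phi(t))-1\big]_{+},
\label{eq:fplus}\\
f^{-}(\phi)&=\sup_{t\geq0}\ e^{t}\,\big[h(\phi(t))-e^{t}f^{+}(\phi)\big]_{+},
\label{eq:fminus}
\end{align}
and for $x\in X$ put
\[
g^{+}(x)=\inf_{\phi\in\cR_{x}}f^{+}(\phi),\qquad
g^{-}(x)=\sup_{\phi\in\cR_{x}}f^{-}(\phi).
\]

Thus $f^{+}(\phi)$ is small when $\phi$ takes a long time to move away from $W$,
while $f^{-}(\phi)$ records late visits of $\phi$ to the complement of $V$. The
penalty $e^{t}f^{+}(\phi)$ discards the visits that happen shortly before $\phi$
leaves $U$, or at any time afterwards.

\begin{lemma}\label{lem:window}
If the term with index $t$ in \eqref{eq:fminus} is positive, then
$\phi([0,t+T])\subset U$ and $t<T$.
\end{lemma}

\begin{proof}
We are given $h(\phi(t))>e^{t}f^{+}(\phi)\geq0$. If $\phi(s)\notin U$ for some
$s\leq t+T$, then $e^{t}f^{+}(\phi)\geq2e^{t+T-s}\geq2$, which is impossible
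because $h\leq2$. Hence $\phi([0,t+T])\subset U\subset N$. If $t\geq T$, then
Proposition \ref{prop:middle}, applied to $\phi(t-T+\cdot)$, gives
$h(\phi(t))<0$, which is also impossible.
\end{proof}

So the supremum in \eqref{eq:fminus} may be taken over $[0,T]$. In particular,
$f^{\pm}$ and $g^{\pm}$ take their values in $[0,2e^{T}]$.

\begin{proposition}\label{prop:monot}
The following statements hold.
\begin{itemize}
\item[i)] If $\varphi\in\cR$ and $\varphi([0,s])\subset W$, then
\[
g^{+}(\varphi(s))\geq e^{s}g^{+}(\varphi(0)),\qquad
g^{-}(\varphi(s))\leq e^{-s}g^{-}(\varphi(0)).
\]
\item[ii)] $g^{+}=g^{-}=0$ on $K$.
\item[iii)] $h\leq g^{+}+g^{-}$ on $X$.
\end{itemize}
\end{proposition}

\begin{proof}
i) Given $\phi\in\cR_{\varphi(s)}$, let $\psi\in\cR_{\varphi(0)}$ be the
concatenation of $\varphi|_{[0,s]}$ and $\phi$ provided by (K3). Since
$h(\psi(t))<1$ for $t\leq s$, we have $f^{+}(\psi)=e^{-s}f^{+}(\phi)$. Keeping
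only the times $s+t$, $t\geq0$, in the definition of $f^{-}(\psi)$, we obtain
\[
f^{-}(\psi)\geq\sup_{t\geq0}\ e^{s+t}
\big[h(\phi(t))-e^{s+t}f^{+}(\psi)\big]_{+}=e^{s}f^{-}(\phi).
\]
Hence $g^{+}(\varphi(0))\leq e^{-s}f^{+}(\phi)$ and
$g^{-}(\varphi(0))\geq e^{s}f^{-}(\phi)$. Now take the infimum over $\phi$ in the
first inequality and the supremum in the second.

ii) Let $\gamma$ be a complete trajectory in $K$ with $\gamma(0)=x$. By i),
$g^{+}(x)\leq e^{-s}g^{+}(\gamma(s))$ and $g^{-}(x)\leq e^{-s}g^{-}(\gamma(-s))$
for all $s>0$. Since $g^{\pm}$ are bounded, $g^{\pm}(x)=0$.

iii) For $\phi\in\cR_{x}$, the term $t=0$ in \eqref{eq:fminus} gives
$h(x)\leq f^{+}(\phi)+f^{-}(\phi)\leq f^{+}(\phi)+g^{-}(x)$. Take the infimum over
$\phi$.
\end{proof}

\begin{proposition}\label{prop:cont}
The functions $g^{+}$ and $g^{-}$ are continuous on $X$.
\end{proposition}

\begin{proof}
We first note two properties of $f^{\pm}$.

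(a) \emph{If $\phi_{n}\to\phi$ in $\cR$, then
$f^{\pm}(\phi_{n})\to f^{\pm}(\phi)$.} Indeed, $h\circ\phi_{n}\to h\circ\phi$
uniformly on compact sets. This gives the claim for $f^{+}$, because the terms
with $t\geq S$ in \eqref{eq:fplus} are at most $2e^{T-S}$ for every solution. The
claim for $f^{-}$ follows, because only $t\in[0,T]$ matters in \eqref{eq:fminus}.

(b) \emph{If two solutions $\phi,\psi$ agree on $[0,\tau]$ and
$\phi(\tau)\notin U$, then $f^{\pm}(\phi)=f^{\pm}(\psi)$.} Indeed, for both
solutions the term $t=\tau$ in \eqref{eq:fplus} equals $2e^{T-\tau}$ and
dominates all later terms. The terms with $t\geq\tau$ in \eqref{eq:fminus} vanish
by Lemma \ref{lem:window}.

Let $(f,g)$ be either $(f^{-},g^{-})$ or $(-f^{+},-g^{+})$, so that
$g(x)=\sup_{\cR_{x}}f$. Since $g$ is bounded, it suffices to show that
$x_{n}\to x$ and $g(x_{n})\to\ell$ imply $\ell=g(x)$.

Choose $\phi_{n}\in\cR_{x_{n}}$ with $f(\phi_{n})\to\ell$. By (K4), a subsequence
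converges to some $\phi\in\cR_{x}$, and (a) gives $\ell=f(\phi)\leq g(x)$.

Conversely, let $\phi\in\cR_{x}$ be arbitrary. Take $\psi_{k}\in\cR_{x_{n_{k}}}$
as in (K5) if $x\in\cO$, and take any $\psi_{k}\in\cR_{x_{k}}$ if $x\notin\cO$.
By (K4) we may assume that $\psi_{k}\to\psi\in\cR_{x}$. If $\phi$ never leaves
$\cO$, then $\psi=\phi$. Otherwise, by continuity, $\psi=\phi$ on $[0,\tau]$,
where $\tau\geq0$ is the first time with $\phi(\tau)\notin\cO$, and (b) applies.
In both cases
\[
f(\phi)=f(\psi)=\lim_{k\to\infty}f(\psi_{k})\leq\ell.
\]
Therefore $g(x)\leq\ell$.
\end{proof}

We can now prove the main result, which is Theorem 3.9 of \cite{MV}.

\begin{theorem}\label{thm:main}
Let $K$ be a closed isolated weakly invariant set. Assume that $\cR$ satisfies
{\rm(K1)--(K5)} and that $K$ has a $G$-admissible isolating neighborhood $N$.
Then $K$ has an isolating block $B\subset N$. In fact, for every
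$\delta\in(0,\frac12)$ one can take
\[
B=\{x\in X:g^{+}(x)\leq\delta,\ g^{-}(x)\leq\delta\}.
\]
\end{theorem}

\begin{proof}
By Proposition \ref{prop:cont}, $B$ is closed and
$\{g^{+}<\delta,\ g^{-}<\delta\}\subset\inter B$. By Proposition
\ref{prop:monot}, items ii) and iii), $K\subset\inter B$ and $h\leq2\delta<1$ on
$B$. Hence $B\subset W\subset N$, and $B$ is an isolating neighborhood of $K$.

Let $x\in\partial B$, so that $\max\{g^{+}(x),g^{-}(x)\}=\delta$, and let
$\sigma$ be a solution through $x$. As $W$ is open and contains $x$, Proposition
\ref{prop:monot} i) gives, for small $t>0$,
\begin{align*}
g^{+}(\sigma(t))&\geq e^{t}g^{+}(x), &
g^{-}(\sigma(t))&\leq e^{-t}g^{-}(x),\\
g^{+}(\sigma(-t))&\leq e^{-t}g^{+}(x), &
g^{-}(\sigma(-t))&\geq e^{t}g^{-}(x),
\end{align*}
the second line being relevant when $\sigma$ is defined for negative times.
Moreover, if one of $g^{\pm}$ is less than $\delta$ at $x$, then by continuity it
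remains so along $\sigma$ for small times. There are three cases.
\begin{itemize}
\item If $g^{+}(x)=\delta>g^{-}(x)$, then $\sigma(t)\notin B$ and
$\sigma(-t)\in\inter B$, so $x\in B^{e}$.

\item If $g^{-}(x)=\delta>g^{+}(x)$, then $\sigma(t)\in\inter B$ and
$\sigma(-t)\notin B$, so $x\in B^{i}$.

\item If $g^{+}(x)=g^{-}(x)=\delta$, then $\sigma(t)\notin B$ and
$\sigma(-t)\notin B$, so $x\in B^{b}$.
\end{itemize}
Thus $\partial B=B^{-}\cup B^{i}$. Since this union is disjoint,
$B^{-}=\partial B\cap\{g^{+}=\delta\}$, which is closed.
\end{proof}

As observed in \cite[Theorem 3.10]{MV}, it is enough that (K5) holds for a larger
family of solutions. This is the form in which the result is applied there to a
reaction-diffusion inclusion.

\begin{theorem}
Let $\cR\subset\widetilde{\cR}$ be two families satisfying {\rm(K1)--(K4)}, which
generate $G$ and $\widetilde{G}$. Let $N$ be an isolating neighborhood of $K$ for
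$\cR$ and of $\widetilde{K}\supset K$ for $\widetilde{\cR}$. If $N$ is
$\widetilde{G}$-admissible and $\widetilde{\cR}$ satisfies {\rm(K5)} for
$\widetilde{K}$, then $K$ has an isolating block for $\cR$.
\end{theorem}

\begin{proof}
Let $B\subset N$ be the block of $\widetilde{K}$ given by Theorem
\ref{thm:main}. It is an isolating neighborhood of $K$ for $\cR$, because
$K\subset\widetilde{K}\subset\inter B$ and $B\subset N$. The conditions of
Definition \ref{def:points} persist when the family of solutions is reduced.
Hence the partition $\partial B=B^{-}\cup B^{i}$ is the same for both families.
\end{proof}

\section{An example}

The functions $g^{\pm}$ can be computed for a multivalued saddle. Consider in
$X=\R^{2}$ the system
\[
x'=a(t)x,\qquad y'=-b(t)y,
\]
where $a,b:\R^{+}\to[1,2]$ are arbitrary measurable functions. Conditions
(K1)--(K3) are clear, and (K4) follows from the Arzel\`a--Ascoli theorem applied
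to the primitives of $a$ and $b$. Condition (K5) holds with $\cO=X$, as one sees
by keeping $a$ and $b$ fixed. Take
\[
K=\{0\},\qquad N=[-3,3]^{2},\qquad h(x,y)=\min\big\{2,\ \max\{|x|,|y|\}-1\big\}.
\]
Then $V=(-1,1)^{2}$, $W=(-2,2)^{2}$, and we may choose $T=\ln4$.

Let $\phi(t)=(x(t),y(t))$ start at $(x,y)\in W$, and let $\tau\leq+\infty$ be the
time at which $|x(t)|$ reaches $3$. For $t\leq\tau$ we have
$f^{+}(\phi)\geq8e^{-\tau}\geq\frac83e^{-t}|x(t)|$, with equality throughout if
$a\equiv1$. It follows that only the coordinate $y(t)$ can give a positive term
in \eqref{eq:fminus}. Since $e^{t}|y(t)|\leq|y|$, we find that on $W$
\[
g^{+}(x,y)=\tfrac83|x|,\qquad g^{-}(x,y)=\big[\,|y|-1-\tfrac83|x|\,\big]_{+}.
\]
For $\delta=\frac13$ the block is
$B=\{|x|\leq\frac18,\ |y|\leq\frac43+\frac83|x|\}$, and its exit set consists of
the two vertical sides.

\section{Conclusions}

The existence of isolating blocks for multivalued semiflows follows from the two
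formulas \eqref{eq:fplus} and \eqref{eq:fminus}. Admissibility is used only to
choose $T$, concatenation only to prove monotonicity, and (K5) only for one
inequality in Proposition \ref{prop:cont}. The proof also gives somewhat more
than the block: the functions that define it are continuous on all of $X$ and
satisfy exponential estimates along all solutions near $K$.

The orbits of a continuous, globally defined single-valued semiflow satisfy
(K1)--(K5) with $\cO=X$. For such semiflows the argument is therefore also a
short proof of Rybakowski's existence theorem
\cite[Chapter I, Theorem 5.1]{Rybakowski}.

\begin{thebibliography}{99}

\bibitem{Artigue}
A.~Artigue.
\newblock Isolated sets, catenary Lyapunov functions and expansive systems.
\newblock arXiv:1502.02700, 2015.

\bibitem{Ball}
J.~M. Ball.
\newblock Continuity properties and global attractors of generalized semiflows
and the Navier--Stokes equations.
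\newblock {\em J. Nonlinear Sci.}, 7:475--502, 1997.

\bibitem{Benci}
V.~Benci.
\newblock A new approach to the Morse--Conley theory and some applications.
\newblock {\em Ann. Mat. Pura Appl. (4)}, 158:231--305, 1991.

\bibitem{Berge}
C.~Berge.
\newblock {\em Topological Spaces}.
\newblock Oliver and Boyd, Edinburgh, 1963.

\bibitem{Churchill}
R.~C. Churchill.
\newblock Isolated invariant sets in compact metric spaces.
\newblock {\em J. Differential Equations}, 12:330--352, 1972.

\bibitem{Conley}
C.~Conley.
\newblock {\em Isolated Invariant Sets and the Morse Index}.
\newblock CBMS Regional Conference Series in Mathematics 38, American
Mathematical Society, Providence, 1978.

\bibitem{ConleyEaston}
C.~Conley and R.~Easton.
\newblock Isolated invariant sets and isolating blocks.
\newblock {\em Trans. Amer. Math. Soc.}, 158:35--61, 1971.

\bibitem{DzedzejGabor}
Z.~Dzedzej and G.~Gabor.
\newblock On homotopy Conley index for multivalued flows in Hilbert spaces.
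\newblock {\em Topol. Methods Nonlinear Anal.}, 38:187--205, 2011.

\bibitem{MelnikValero}
V.~S. Melnik and J.~Valero.
\newblock On attractors of multivalued semiflows and differential inclusions.
\newblock {\em Set-Valued Anal.}, 6:83--111, 1998.

\bibitem{MV}
E.~M. Moreira and J.~Valero.
\newblock The existence of isolating blocks for multivalued semiflows.
\newblock {\em J. Dynam. Differential Equations}, 36:3711--3742, 2024.
\newblock Statement numbers refer to arXiv:2302.04309.

\bibitem{Mrozek}
M.~Mrozek.
\newblock A cohomological index of Conley type for multi-valued admissible flows.
\newblock {\em J. Differential Equations}, 84:15--51, 1990.

\bibitem{Rybakowski}
K.~P. Rybakowski.
\newblock {\em The Homotopy Index and Partial Differential Equations}.
\newblock Universitext, Springer-Verlag, Berlin, 1987.

\bibitem{WilsonYorke}
F.~W. Wilson, Jr. and J.~A. Yorke.
\newblock Lyapunov functions and isolating blocks.
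\newblock {\em J. Differential Equations}, 13:106--123, 1973.

\bibitem{Yoshizawa}
T.~Yoshizawa.
\newblock {\em Stability Theory by Liapunov's Second Method}.
\newblock Mathematical Society of Japan, Tokyo, 1966.

\end{thebibliography}

\end{document}
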